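\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\un}{\mathsf{u}}
\newcommand{\Bool}{\{0,1\}}
\newcommand{\Tri}{\{0,\un,1\}}
\newcommand{\MUX}{\mathsf{MUX}}
\newcommand{\size}{\mathsf{size}}

\title{Counting OR Gates in Hazard-free Formulas for the Multiplexer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ikenmeyer, Komarath and Saurabh that a smallest hazard-free formula for the multiplexer with $n$ selector bits has exactly $2\cdot3^n-1$ leaves. The proof counts OR gates instead of leaves. It uses the pigeonhole principle and one parity count, and needs no result from communication complexity.

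The argument also sharpens the theorem: every hazard-free De Morgan formula for the multiplexer has (1) at least $3^n-1$ OR gates and (2) at least $3^n-1$ AND gates. So neither type of gate can be saved by spending more of the other.
\end{abstract}

\noindent{\footnotesize\textbf{Keywords:} hazard-free formulas, multiplexer, prime implicants, lower bounds}

\section{Introduction}

In this paper we determine the hazard-free formula size of the multiplexer by an elementary argument on the formula itself.

Hazards are modeled in Kleene's three-valued logic \cite{Kle52}, which has an unstable value $\un$ besides the stable values $0$ and $1$. With the order $0<\un<1$, the gates $\wedge$ and $\vee$ return the minimum and the maximum, while $\neg$ exchanges $0$ and $1$ and fixes $\un$. A \emph{resolution} of a ternary string is obtained by replacing each $\un$ with a stable value. For a Boolean function $f$ and a ternary string $z$, put $\widetilde f(z)=c$ if $f$ takes the same value $c$ on all resolutions of $z$, and put $\widetilde f(z)=\un$ otherwise. A formula $F$ for $f$ is \emph{hazard-free} if $F(z)=\widetilde f(z)$ for all ternary $z$.

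Huffman \cite{Huf57} showed that the disjunction of all prime implicants of a function is hazard-free, and Eichelberger \cite{Eic65} showed that a hazard-free DNF cannot omit any of them. Lower bounds for unrestricted hazard-free circuits were obtained in \cite{IKL19} and \cite{Juk21} from monotone complexity. Ikenmeyer, Komarath and Saurabh \cite{IKS23} then studied the multiplexer
\[
\MUX_n(s,x)=x_s,
\]
which has $n$ \emph{selector bits} $s_1,\dots,s_n$ and $2^n$ \emph{data bits} $x_b$, $b\in\Bool^n$. They showed that the method of \cite{IKL19} cannot give a formula size bound above $(n+1)2^n$ for it. With a hazard-free version of the Karchmer-Wigderson game \cite{KW90} they proved that the true value is $2\cdot3^n-1$ \cite[Theorems~5.8 and~5.13]{IKS23}.\footnote{Statement numbers refer to the November 2022 version of \cite{IKS23}.} See \cite{LS25} for later work based on this game.

\subsection{Exact Bounds}

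We reprove the exact bound in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n\geq1$. Every hazard-free De Morgan formula for $\MUX_n$ has at least $3^n-1$ OR gates and at least $3^n-1$ AND gates. One formula, of depth $3n$, attains both bounds. In particular,
\[
\size^{\un}(\MUX_n)=2\cdot3^n-1.
\]
\end{theorem}

The multiplexer has $3^n$ prime implicants, so Huffman's DNF has exactly $3^n-1$ OR gates. For other functions, factoring the DNF can save almost all OR gates: the formula $\bigwedge_{i=1}^m(y_i\vee z_i)$ has $m$ of them and $2^m$ prime implicants. We show that for the multiplexer not even one can be saved. The bound for AND gates follows by symmetry, and a binary tree has one more leaf than it has gates.

\subsection{Comparison with Earlier Work}

The only earlier proof of the lower bound that we know is that of \cite{IKS23}. It turns a formula into a protocol and reduces the subcube intersection problem to the resulting game. It then applies the Mehlhorn-Schmidt bound \cite{MS82}, by which a protocol for a Boolean matrix $M$ has at least $2\operatorname{rank}(M)-1$ leaves, and finally computes the rank with Kronecker products. The Mehlhorn-Schmidt step rests on the partition of $M$ into rectangles and on two rank estimates, one for $M$ and one for its complement.

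Counting OR gates removes the need for protocols, rectangle partitions and the rank bound. One application of the pigeonhole principle takes their place, and the factor $2$ comes from De Morgan's laws. To our knowledge, the separate bounds for the two types of gates are new.

Several ingredients are not new. From \cite{IKS23} we take the optimal formula, the test inputs, and the observation that a literal separating two test inputs reveals whether their subcubes meet. Our descent to a leaf is modeled on the one in \cite{KW90}. Lemma~\ref{lem:odd} is a version modulo $2$ of the full rank statement \cite[Lemma~5.12]{IKS23}, proved here by double counting. Knill's unimodularity theorem \cite{Kni26} is a related fact about simplicial complexes. The pigeonhole step is a dimension count modulo $2$, so the proof remains a relative of the linear algebra method of \cite{Raz90}. Bounding the number of additions by the number of monomials goes back to Schnorr \cite{Sch76} in the arithmetic setting. That only one type of gate creates degrees of freedom is familiar from secret sharing schemes built from formulas \cite{BL88}. None of these works is needed to check the proofs below.

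\section{Preliminaries}

\paragraph{Formulas.}
A \emph{De Morgan formula} is a rooted tree whose leaves are literals and whose inner nodes are OR gates ($\vee$) and AND gates ($\wedge$) with two children each. We identify a node with the subformula rooted there. The \emph{size} is the number of leaves and the \emph{depth} is the height of the tree. We write $\size^{\un}(f)$ for the least size of a hazard-free De Morgan formula for $f$. De Morgan's laws hold over $\Tri$, so allowing inner negations would not change $\size^{\un}(f)$.

\paragraph{Subcubes.}
We identify $\alpha\in\Tri^n$ with the set of its resolutions and call it a \emph{subcube}. Two subcubes $\alpha$ and $\beta$ \emph{meet} if they have a common point. This happens if and only if no coordinate $i$ has $\{\alpha_i,\beta_i\}=\Bool$.

\paragraph{Implicants and Implicates.}
For each subcube $\alpha$ we define two test inputs of $\MUX_n$:
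\begin{align*}
p_\alpha&:\quad s=\alpha,\qquad x_b=1\text{ for }b\in\alpha,\qquad x_b=\un\text{ for }b\notin\alpha,\\
q_\alpha&:\quad s=\alpha,\qquad x_b=0\text{ for }b\in\alpha,\qquad x_b=\un\text{ for }b\notin\alpha.
\end{align*}
Every resolution of $p_\alpha$ selects a data bit equal to $1$, and every resolution of $q_\alpha$ selects one equal to $0$. So a hazard-free formula $F$ for $\MUX_n$ satisfies
\begin{equation}\label{eq:test}
F(p_\alpha)=1\quad\text{and}\quad F(q_\alpha)=0\qquad\text{for all subcubes }\alpha.
\end{equation}
The test inputs are in fact the prime implicants and prime implicates of $\MUX_n$, but we only use~\eqref{eq:test}.

\section{Size Optimal Formulas for the Multiplexer Function}

\subsection{The upper bound}

We begin with the formula of \cite{IKS23}. As its authors note, it can be verified without the game.

\begin{proposition}\label{prop:upper}
For every $n\geq0$, the function $\MUX_n$ has a hazard-free De Morgan formula of depth $3n$ with exactly $3^n-1$ gates of each type.
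\end{proposition}

\begin{proof}
The function $\MUX_0$ is a single variable. For $n\geq1$, fixing $s_1$ to $0$ or to $1$ leaves a copy of $\MUX_{n-1}$. Let $F_0$ and $F_1$ be the formulas that induction gives for these two copies, and put
\[
F=\bigl(F_0\wedge(F_1\vee\neg s_1)\bigr)\vee(F_1\wedge s_1).
\]
This formula has depth $3n$ and $3(3^{n-1}-1)+2=3^n-1$ gates of each type. If $s_1=0$, its value is $F_0$. If $s_1=1$, its value is $(F_0\wedge F_1)\vee F_1=F_1$. If $s_1=\un$, its value is $1$ exactly when $F_0=F_1=1$, and $0$ exactly when $F_0=F_1=0$. Since $F_0$ and $F_1$ are hazard-free, $F$ agrees with $\widetilde{\MUX}_n$ in all three cases.
\end{proof}

\subsection{The lower bound}

We need one fact about subcubes, which is proved at the end of this section.

\begin{lemma}\label{lem:odd}
For every nonempty set $A$ of subcubes, some subcube $\beta$ meets an odd number of members of $A$.
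\end{lemma}

The next lemma is the main step.

\begin{lemma}\label{lem:or}
A De Morgan formula $F$ that satisfies \eqref{eq:test} has at least $3^n-1$ OR gates.
\end{lemma}

\begin{proof}
Send every subcube $\alpha$ down the formula, starting at the root. An AND gate passes $\alpha$ to both children. An OR gate passes $\alpha$ only to its leftmost child with value $1$ on $p_\alpha$. Since $F(p_\alpha)=1$, this is well defined, and $G(p_\alpha)=1$ for every node $G$ that receives $\alpha$.

Suppose that $F$ has fewer than $3^n-1$ OR gates. Mark the root and the left child of every OR gate, so that fewer than $3^n$ nodes are marked. For each of the $2^{3^n}$ sets of subcubes, record at every marked node the parity of the number of members received. By the pigeonhole principle two different sets have the same record. Their symmetric difference $A$ is nonempty, and every marked node receives an even number of members of $A$. By induction from the root, so does \emph{every} node: a child of an AND gate receives what its parent receives, and the right child of an OR gate receives what its parent does not pass to the left.

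Choose $\beta$ for this $A$ by Lemma~\ref{lem:odd}. Call a node $G$ \emph{odd} if $G(q_\beta)=0$ and $\beta$ meets an odd number of the members of $A$ received by $G$. The root is odd. An odd AND gate has an odd child, because both children receive the same subcubes as the gate and one of them is $0$ on $q_\beta$. An odd OR gate has an odd child, because both children are $0$ on $q_\beta$ and the subcubes are split between them. Hence some leaf $\ell$ is odd.

In total $\ell$ receives an even number of members of $A$. So it receives both a subcube $\alpha$ that meets $\beta$ and a subcube $\alpha'$ that does not, and
\[
\ell(p_\alpha)=\ell(p_{\alpha'})=1,\qquad \ell(q_\beta)=0.
\]
If $\ell$ is a literal of a selector bit $s_i$, then $\{\alpha_i,\beta_i\}=\Bool$, so $\alpha$ does not meet $\beta$. If $\ell$ is a literal of a data bit $x_b$, then $x_b$ is stable in both $p_{\alpha'}$ and $q_\beta$, so $b\in\alpha'\cap\beta$. Both cases are contradictions.
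\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a hazard-free De Morgan formula for $\MUX_n$. By Lemma~\ref{lem:or} it has at least $3^n-1$ OR gates. Let $F^*$ be obtained from $F$ by exchanging AND with OR and negating every selector literal. De Morgan's laws give $F^*(s,x)=\neg F(s,\neg x)$. Negating all data bits exchanges $p_\alpha$ and $q_\alpha$, so $F^*$ also satisfies \eqref{eq:test}. Lemma~\ref{lem:or} applied to $F^*$ shows that $F$ has at least $3^n-1$ AND gates. Therefore $F$ has at least $2(3^n-1)+1=2\cdot3^n-1$ leaves. The formula of Proposition~\ref{prop:upper} attains all three bounds.
\end{proof}

We finish with the parity count.

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $\gamma$ be an inclusion-maximal member of $A$, and let $d$ be the number of $\un$'s in $\gamma$. We count the pairs $(\alpha,\beta)$ in which $\alpha\in A$ and $\beta\subseteq\gamma$ is a subcube that meets $\alpha$. The member $\alpha=\gamma$ occurs in $3^d$ pairs. Any other $\alpha\in A$ does not contain $\gamma$, so it has a stable coordinate $\alpha_i\neq\gamma_i$. The conditions on $\beta$ constrain each coordinate separately. They leave two choices for $\beta_i$ if $\gamma_i=\un$, namely $\alpha_i$ and $\un$, and no choice if $\gamma_i=\neg\alpha_i$. So this $\alpha$ occurs in an even number of pairs. The total is therefore odd, and some $\beta$ occurs in an odd number of pairs.
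\end{proof}

\section{Limited Sets of Hazards}

The same proof applies when only some hazards have to be avoided, a setting considered in \cite[Section~8]{IKS23}.

\begin{proposition}\label{prop:limited}
Let $K$ be a nonempty set of subcubes that contains all subcubes of its members. Suppose that a De Morgan formula agrees with $\widetilde{\MUX}_n$ on all ternary inputs $(s,x)$ with $s\in K$. Then it has at least $|K|-1$ gates of each type, and hence size at least $2|K|-1$.
\end{proposition}

\begin{proof}
The equations in \eqref{eq:test} hold for all $\alpha\in K$. In the proof of Lemma~\ref{lem:or}, send only the members of $K$ down the formula and replace $3^n$ by $|K|$. The subcube $\beta$ found in the proof of Lemma~\ref{lem:odd} lies inside a member of $A\subseteq K$. So $\beta\in K$ and $F(q_\beta)=0$, as required. The rest of the argument and the passage to $F^*$ are unchanged.
\end{proof}

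For example, avoiding all hazards with at most $k$ unstable selector bits requires size at least
\[
2\sum_{i=0}^{k}\binom ni2^{n-i}-1.
\]
This is exact for $k=n$, but not in general. For $n=2$ and $k=1$ it gives $15$, while the optimum is $16$ by \cite[Example~8.2]{IKS23}.

\end{document}
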